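\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\id}{\mathbf 1}
\newcommand{\na}{\nabla_{\!a}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Err}{Err}

\title[Optimal error bounds for the GC functional]{Optimal error bounds
in the small noise and long time asymptotic of the Gallavotti-Cohen
functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Large deviations, Gallavotti-Cohen functional, entropy
production, non-asymptotic estimates}
\subjclass[2020]{Primary 60F10, 82C05; Secondary 60J60}

\begin{abstract}
Let $W_T$ be the Gallavotti-Cohen functional, over a time $T$, of a
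diffusion in $\bb R^n$ with noise intensity $\epsilon$, and let $s$ be
the rate function of Bertini and Di Ges\`u. For smooth coefficients we
prove that $W_T$ belongs to an interval $J$ with probability
$\exp\{-T\epsilon^{-1}\inf_J s+O(T+\epsilon^{-1})\}$. No relation
between $\epsilon$ and $T$ is imposed, $J$ may be exponentially short,
and the nonconservative force may be unbounded. The same estimate holds
for the log-likelihood ratio of the stationary process and its time
reversal. The error is optimal from above and from below. We also find
its optimal order for coefficients of class $C^{1,\alpha}$.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{s:0}

A basic model of a system out of equilibrium is the diffusion in
$\bb R^n$
\begin{equation*}
  d\xi_t=c(\xi_t)\,dt+\sqrt\epsilon\,d\beta_t\;,\qquad
  c=-\tfrac12\nabla V+b\;,
\end{equation*}
where $V$ is a confining potential and the force $b$ is not a gradient.
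Its irreversibility over a time $T$ is measured by the logarithm of the
density of the stationary process with respect to its time reversal. We
write this logarithm as $\epsilon^{-1}T\,\widetilde W_T$. Up to a
boundary term, which is in general unbounded and not explicit,
$\widetilde W_T$ is the power supplied by $b$,
\begin{equation*}
  W_T=\frac2T\int_0^T b(\xi_t)\circ d\xi_t\;.
\end{equation*}
Both quantities go under the name of Gallavotti-Cohen functional, and
the fluctuation theorem \cite{GC,Kur,LS} is a symmetry of their large
deviations.

The small noise behavior of these large deviations was discussed by
Kurchan \cite{Kur2}. Bertini and Di Ges\`u \cite[Thm.~2.2]{BD} proved
that, if first $\epsilon\to0$ and then $T\to\infty$,
\begin{equation}
  \label{ld}
  \bb P(W_T\approx q)\asymp\exp\big\{-T\epsilon^{-1}s(q)\big\}\;,
\end{equation}
where $s(q)$ is the least Freidlin-Wentzell action per unit time of a
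closed path with power $q$. They assume that $b$ is bounded, has bounded
derivatives, and is orthogonal to $\nabla V$. Bertini, Gabrielli, and
Landim \cite{BGL} obtained \eqref{ld} for both iterated limits by
projecting a large deviation principle for the empirical process. They
allow a variable diffusion matrix and do not require orthogonality, but
$b$ and its derivatives are still bounded and a condition on the Hessian
of $V$ is added. They also point out that their method does not apply
when $\epsilon$ and $T$ vary simultaneously.

At fixed noise, unbounded forces have been treated by Raqu\'epas
\cite{Raq} and by Ge \cite{Ge}. The first proves a local large deviation
principle and studies its limit as $\epsilon\to0$ on the scale
$W_T=O(\epsilon)$; the second proves a full large deviation principle.
Upper bounds of concentration type at finite $T$ are given in
\cite{BGR}.

\bigskip
The statement \eqref{ld} carries no information on given values of
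$\epsilon$ and $T$. The purpose of this paper is to replace it by a
two-sided estimate with an error of optimal order. For smooth
coefficients our result reads
\begin{equation}
  \label{sharp}
  \Big|\frac\epsilon T\log\bb P(W_T\in J)+\inf_Js\Big|
  \le C\Big(\epsilon+\frac1T\Big)\;.
\end{equation}
It holds with one constant $C$ for all small $\epsilon$, all $T\ge1$,
and all intervals $J$ which meet a fixed compact set and have length at
least $\exp\{-(T+\epsilon^{-1})\}$. It holds for $\widetilde W_T$ as
well. The function $s$ may have corners and affine pieces
\cite[\S~6]{BD}, and these values of the power are included. The force
$b$ may be unbounded, provided it is negligible at infinity with respect
to the confinement, and no global bound on its derivatives is required.
Our hypotheses contain those of \cite{BD} and, for a nonconservative
force, those of \cite{BGL}.

The two inequalities in \eqref{sharp} depend differently on the
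regularity of the drift. The upper bound on the probability holds as
stated for $C^1$ fields. In the lower bound, for fields of class
$C^{1,\alpha}$, the term $\epsilon$ has to be replaced by
$\epsilon^{2(1+\alpha)/(3+\alpha)}$; this is $\epsilon^{2/3}$ in the
class considered in \cite{BD}. We show by examples that none of these
orders can be improved. We also show that no rate holds in general when
$b$ is comparable to the confining force at infinity.

Each of the two errors has a counterpart in the theory of periodic
Hamilton-Jacobi equations. That the minimal action differs from its
homogenized value by a bounded amount goes back to Burago \cite{Bur} and
was used by Tran and Yu \cite{TY}; we borrow their idea of cutting a
minimizer in halves. For $C^2$ Tonelli Hamiltonians on the torus, Tu and
Zhang \cite{TZ} proved that the viscous ergodic constant converges at
rate $\epsilon$. Their theorem corresponds to the exponential moments of
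$W_T$ at $T=\infty$. A lower bound on the probability of a short
interval at finite $T$ needs a different argument, and we obtain it by
constructing the fluctuation directly. For the upper bound we combine
Davies' method of exponential weights \cite{Dav} with a subsolution
built from the Ma\~n\'e potential \cite{CIPP}.

\section{Notation and results}
\label{s:1}

We write $v\cdot w$ and $|v|$ for the Euclidean product and norm, and
$B_R$ for the closed ball of radius $R$ centered at the origin. The
model is given by a field $a$ of symmetric $n\times n$ matrices, a
function $V$, and a vector field $b$ on $\bb R^n$, with the following
properties.
\begin{itemize}
\item[(\textbf{H1})] $a$ is of class $C^2$, uniformly elliptic, and
bounded together with its first derivatives.
\item[(\textbf{H2})] $V$ is of class $C^2$ and bounded from below, $b$
is of class $C^1$, and $a^{-1}b$ is not a gradient.
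\item[(\textbf{H3})] There are $\epsilon_0\in(0,1]$ and
$U\in C^2(\bb R^n)$, with $U(x)\to+\infty$ as $|x|\to\infty$, such that
\begin{equation*}
  \lim_{|x|\to\infty}\frac{N(x)}{1+|b(x)|^2}=+\infty\;,\qquad
  N:=\nabla(V-U)\cdot a\nabla U-\epsilon_0\big[\tr(aD^2U)\big]^+\;.
\end{equation*}
\end{itemize}
If $b$ is bounded and $\nabla V(x)\cdot x/|x|\to+\infty$, as assumed in
\cite{BD} and \cite{BGL}, then (\textbf{H3}) holds with
$U(x)=(1+|x|^2)^{1/2}$ when $a$ is the identity. Under the additional
condition on $D^2V$ imposed in \cite{BGL}, it holds for general $a$ with
$U=V/2$ and $\epsilon_0$ small. For an example with unbounded force, let
$a$ be the identity, $p>1$, $\nabla V(x)\cdot x\ge|x|^p$ for large
$|x|$, and $|b(x)|=o(|x|^{p-1})$. One can then take $U(x)=|x|^p/(2p)$
for large $|x|$.

We fix $\alpha\in[0,1]$ such that $Db$ and $D^2V$ are locally H\"older
continuous of exponent $\alpha$. The value $\alpha=0$, which means no
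further assumption, is always allowed. Set
\begin{equation*}
  \theta:=\frac{2(1+\alpha)}{3+\alpha}\in\big[\tfrac23,1\big]\;.
\end{equation*}

For vectors $v,w$ based at a point $x$, which will be clear from the
context, let $\langle v,w\rangle:=v\cdot a(x)^{-1}w$ and
$\|v\|^2:=\langle v,v\rangle$. Let $\na f:=a\nabla f$,
$\sigma:=a^{1/2}$, $(\nabla\cdot a)_j:=\sum_i\partial_ia_{ij}$, and
\begin{equation*}
  c:=-\tfrac12\na V+b\;,\qquad
  b_\epsilon:=b-\tfrac\epsilon2\nabla\cdot a\;,\qquad
  c_\epsilon:=c-\tfrac\epsilon2\nabla\cdot a\;.
\end{equation*}
Given a Brownian motion $\beta$ in $\bb R^n$ on a filtered space
$(\Omega,\mc F,\mc F_t,\bb P)$, we study the It\^o equation
\begin{equation}
  \label{sde}
  d\xi_t=c(\xi_t)\,dt+\sqrt\epsilon\,\sigma(\xi_t)\,d\beta_t\;,
\end{equation}
whose generator is
$Lf=\frac\epsilon2\nabla\cdot\na f+c_\epsilon\cdot\nabla f$. Since
$b\cdot\nabla U\le\|b\|^2+\frac14\|\na U\|^2$, for
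$\epsilon\in[0,\epsilon_0]$ we have
\begin{equation}
  \label{lyap}
  -LU-\tfrac14\|\na U\|^2\ge G:=\tfrac12N-\|b\|^2\;.
\end{equation}
For $\epsilon=0$ the left hand side is at most $\|c\|^2$. Therefore
\begin{equation}
  \label{G}
  \|c\|^2\ge G\;,\qquad
  \lim_{|x|\to\infty}\frac{G(x)}{1+|b(x)|^2}=+\infty\;.
\end{equation}
From now on $0<\epsilon\le\epsilon_0$. By \eqref{lyap} and the Lyapunov
criteria in \cite{Has}, the solution to \eqref{sde} does not explode and
has a unique invariant probability $\mu_\epsilon$. By elliptic
regularity \cite{BKR,GT}, its density $\varrho_\epsilon$ is positive and
of class $C^1$. We denote by $\mc P^\epsilon_\nu$ the law of the solution
with initial distribution $\nu$, by $\mc E^\epsilon_\nu$ the expectation,
and by $X_t$ the canonical process. We write $x$ in place of $\delta_x$.

The two versions of the \emph{Gallavotti-Cohen functional} are
\begin{equation}
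  \label{W}
  W_T:=\frac2T\int_0^T\!\langle b(X_t),\circ dX_t\rangle\;,\qquad
  \widetilde W_T:=\frac2T\int_0^T\!\langle c_\epsilon(X_t),\circ dX_t\rangle
  -\frac\epsilon T\log\frac{\varrho_\epsilon(X_T)}{\varrho_\epsilon(X_0)}\;,
\end{equation}
where $\langle b,\circ dX\rangle$ is the Stratonovich differential
$(a^{-1}b)(X)\circ dX$. The second formula is the usual expression of
the log-likelihood ratio, see \cite{LS,Raq,Ge}; we take it as a
definition.

A \emph{path} of duration $T$ is an element of $H^1([0,T];\bb R^n)$, and
a \emph{loop} is a path with equal endpoints. The \emph{action} and the
\emph{work} of a path $\varphi$ are
\begin{equation*}
  I(\varphi):=\frac12\int_0^T\!dt\,\|\dot\varphi_t-c(\varphi_t)\|^2\;,
  \qquad
  Z(\varphi):=2\int_0^T\!dt\,\langle b(\varphi_t),\dot\varphi_t\rangle\;.
\end{equation*}
The rate function of \cite{BD} is
\begin{equation*}
  s(q):=\inf\big\{T^{-1}I(\varphi)\,:\;T>0,\
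  \varphi\text{ is a loop of duration }T,\ Z(\varphi)=qT\big\}\;.
\end{equation*}
As in \cite{BD}, it is finite and convex and satisfies $s(q)-s(-q)=-q$.
It is also superlinear, see Lemma~\ref{t:conv}. For an interval $J$ of
length $|J|\in(0,+\infty]$, the error in \eqref{ld} is
\begin{equation*}
  \Err^\epsilon_{\nu,T}(J):=
  \frac\epsilon T\log\mc P^\epsilon_\nu(W_T\in J)+\inf_{q\in J}s(q)\;.
\end{equation*}

\begin{theorem}
\label{t:mr}
Assume \emph{(\textbf{H1})--(\textbf{H3})}. Let $K\subset\bb R^n$ be
compact and $Q>0$. There exists $C>0$ such that
\begin{equation}
  \label{main}
  -C\Big(\epsilon^\theta+\frac1T\Big)
  -\frac{10\,\epsilon}T\log^+\frac1{|J|}
  \;\le\;\Err^\epsilon_{\nu,T}(J)\;\le\;C\Big(\epsilon+\frac1T\Big)
\end{equation}
whenever $0<\epsilon\le1/C$, $T\ge1$, $J$ is an interval which meets
$[-Q,Q]$, and $\nu$ is either $\mu_\epsilon$ or a probability supported
in $K$. The same statement holds with $W_T$ replaced by
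$\widetilde W_T$.
\end{theorem}

\begin{corollary}
\label{t:cor}
Let $\nu$, $Q$, $C$ be as in Theorem~\ref{t:mr}. The following
statements hold for the law of $W_T$, and for that of $\widetilde W_T$,
under $\mc P^\epsilon_\nu$.
\begin{itemize}
\item[(i)] As $(\epsilon,T)\to(0,\infty)$ in an arbitrary way, the large
deviation principle with speed $T/\epsilon$ and rate function $s$ holds,
uniformly in $\nu$.
\item[(ii)] If, for a fixed $\epsilon\le1/C$, a large deviation
principle with speed $T$ and rate function $R^\epsilon$ holds, then
$-C\epsilon\le\epsilon R^\epsilon-s\le C\epsilon^\theta$ on $[-Q,Q]$.
\item[(iii)] If, for a fixed $T\ge1$, a large deviation principle with
speed $\epsilon^{-1}$ and rate function $S_T$ holds, then
$|T^{-1}S_T-s|\le C/T$ on $[-Q,Q]$.
\end{itemize}
\end{corollary}

\begin{proof}
A closed set $\mc C$ is covered by at most two half-lines, whose
endpoints are the points of $\mc C$ nearest to a minimizer of $s$ on
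either side. On these half-lines $s\ge\inf_{\mc C}s$. An open set
contains an interval around each of its points. Hence \eqref{main} gives
(i). For (ii) and (iii), apply \eqref{main} to $J=(q-\delta,q+\delta)$,
let $T\to\infty$ or $\epsilon\to0$, and then let $\delta\to0$.
\end{proof}

The principles assumed in (ii) and (iii) are proven for $W_T$ in
\cite[Thms.~2.1 and 4.2]{BD} under the hypotheses stated there. The next
result shows that Theorem~\ref{t:mr} is optimal.

\begin{theorem}
\label{t:opt}
Let $n=2$ and let $a$ be the identity. In each of the following cases
there are a smooth $V$, a field $b$ which is bounded with bounded
derivatives and orthogonal to $\nabla V$, a point $x$, a half-line $J$,
and $\kappa>0$ with the stated properties.
\begin{itemize}
\item[(i)] Given $\alpha\in(0,1]$, \emph{(\textbf{H1})--(\textbf{H3})}
hold, $b$ is of class $C^{1,\alpha}$ (smooth if $\alpha=1$), and
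$\Err^\epsilon_{x,T}(J)\le-\kappa(\epsilon^\theta+1/T)$ for all
$\epsilon\le\kappa$ and $T\ge1$.
\item[(ii)] \emph{(\textbf{H1})--(\textbf{H3})} hold, $b$ is smooth, and
$\Err^\epsilon_{x,T}(J)\ge\kappa(\epsilon+1/T)$ for all
$\epsilon\le\kappa$ and $T\ge2$.
\item[(iii)] Given $\ell>0$ and a positive function $f$ vanishing at
infinity, $b$ is smooth, \emph{(\textbf{H1})--(\textbf{H3})} hold except
that the limit of $N/(1+|b|^2)$ is a finite number larger than $\ell$,
and $\varlimsup_{\epsilon\to0}\Err^\epsilon_{x,T}(J)\le-f(T)$ for all
$T\ge1/\kappa$.
\end{itemize}
\end{theorem}

\noindent\emph{Remark.}
Letting $\alpha\downarrow0$ in (i) shows that the exponent $2/3$ cannot
be increased for $C^1$ fields. The logarithmic term in \eqref{main} is
needed in every model, although we do not claim that the factor $10$ is
optimal. Indeed, split $[q,q+1/T)$ into equal intervals. By the upper
bound in \eqref{main}, the least likely of them satisfies
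$\Err^\epsilon_{\nu,T}(J)\le C'(\epsilon+1/T)-(\epsilon/T)\log(1/|J|)$.

\medskip
Section~\ref{s:act} contains the deterministic estimates on the
variational problem defining $s$. The upper and the lower bound in
Theorem~\ref{t:mr} are proven in Sections~\ref{s:ub} and \ref{s:lb}, and
Theorem~\ref{t:opt} in Section~\ref{s:ex}. The letter $C$ denotes
constants which may change from line to line. They depend on the model
and on the parameters fixed in each statement, such as $K,Q,R,\ell$, but
never on $\epsilon$ or $T$.

\section{Long time asymptotic of the minimal action}
\label{s:act}

We need two facts on $s$. The first provides the weight for the upper
bound, the second the path for the lower bound. We denote by $\partial s$
the subdifferential of $s$.

\begin{proposition}
\label{t:act}
For each $Q>0$ there are $R,C>0$ such that the following holds for
$|q|\le Q$.
\begin{itemize}
\item[(i)] Let $\lambda\in\partial s(q)$ and $\Lambda:=\lambda q-s(q)$.
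There is a Lipschitz function $u$, constant outside $B_R$, such that
$|u|\le C$ and
\begin{equation}
  \label{sub}
  \big\|(1+2\lambda)b+\na u\big\|^2\le\|c\|^2+2\Lambda
  \qquad\text{a.e. in }\bb R^n\;.
\end{equation}
\item[(ii)] For each $T\ge1$ there is a loop $\varphi$ in $B_R$ of
duration $T$ such that $Z(\varphi)=qT$, $|\dot\varphi|\le C$, and
$I(\varphi)\le Ts(q)+C$.
\end{itemize}
\end{proposition}

The next two lemmata adapt arguments from \cite[\S~5]{BD}.

\begin{lemma}
\label{t:conn}
There is $R_0\ge1$ with the following property. For $R\ge R_0$ and
$\ell>0$ there is $C$ such that, if $y,y'\in B_R$, $T\ge1$, and
$|z|\le\ell T$, then some path $\varphi$ in $B_R$ of duration $T$ goes
from $y$ to $y'$ with $Z(\varphi)=z$ and $|\dot\varphi|\le C$.
\end{lemma}

\begin{proof}
As $a^{-1}b$ is not a gradient, there is a Lipschitz loop $\gamma$ based
at $0$ with $Z(\gamma)>0$. Choose $R_0$ so that $\gamma$ lies in
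$B_{R_0}$. As $r$ ranges over $[0,1]$, the work of $r\gamma$ takes all
values in $[0,Z(\gamma)]$. Hence, by running such a loop $k$ times
forward or backward, we get any work of modulus at most $kZ(\gamma)$.
Insert this piece between the segments from $y$ to $0$ and from $0$ to
$y'$. The total work can be made equal to $z$ with $k\le CT$, so with
length at most $CT$. Finally parametrize at constant speed, which does
not change the work.
\end{proof}

Let
$E(\varphi):=\frac12\int_0^T\!dt\,(\|\dot\varphi_t\|^2+\|c(\varphi_t)\|^2)$.
Since $\langle\na V,\dot\varphi\rangle$ is a total derivative,
\begin{equation}
  \label{IE}
  I(\varphi)=E(\varphi)-\tfrac12Z(\varphi)
  \qquad\text{for every loop }\varphi\;.
\end{equation}
For $R\ge R_0$ let $S_R(T,q)$ be the infimum of $I$ over the loops in
$B_R$ of duration $T$ and work $qT$. Set
$s_R(q):=\inf_{T>0}T^{-1}S_R(T,q)$, so that $s_R\downarrow s=:s_\infty$
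as $R\to\infty$.

\begin{lemma}
\label{t:conv}
The functions $s_R$ and $s$ are finite, nonnegative, and convex, and
$T^{-1}S_R(T,q)\to s_R(q)$ as $T\to\infty$. Moreover $s$ is superlinear
and $s(q)-s(-q)=-q$.
\end{lemma}

\begin{proof}
Finiteness follows from Lemma~\ref{t:conn}. For $i=1,2$ let $\varphi^i$
be a loop in $B_R$ of duration $T_i$ and work $q_iT_i$, and let
$p_i\ge0$, $p_1+p_2=1$. For large $T$, repeat $\varphi^i$ exactly
$\lfloor p_i(T-2)/T_i\rfloor$ times. By Lemma~\ref{t:conn} the two pieces
can be joined into a loop of duration $T$ and work $(p_1q_1+p_2q_2)T$,
using two paths whose duration, work, and action are bounded in $T$.
Hence
\begin{equation*}
  \varlimsup_{T\to\infty}\frac1TS_R(T,p_1q_1+p_2q_2)
  \le p_1\frac{I(\varphi^1)}{T_1}+p_2\frac{I(\varphi^2)}{T_2}\;.
\end{equation*}
This proves the convexity and, for $p_1=1$, the existence of the limit.

Time reversal preserves $E$ and changes the sign of $Z$, so \eqref{IE}
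yields the symmetry. Finally, for each $k\in\bb R$, \eqref{G} gives
$E-kZ\ge\int_0^T\!dt\,(\frac12\|c\|^2-2k^2\|b\|^2)\ge-C_kT$. Thus
$s(q)\ge(k-\frac12)q-C_k$ for all $k$ and $q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{t:act}]
The functions $s_R$ are convex and $0\le s_R\le s_{R_0}$. There is thus
$\ell$ such that $|\lambda|\le\ell$ and $|\lambda q-s_R(q)|\le\ell$ for
all $R\in[R_0,\infty]$, $|q|\le Q$, and $\lambda\in\partial s_R(q)$. For
$|\lambda|,|\Lambda|\le\ell$ set
\begin{equation*}
  \mc A(x,v):=\tfrac12\|v\|^2+\tfrac12\|c(x)\|^2
  -(1+2\lambda)\langle b(x),v\rangle+\Lambda\;,\qquad
  A(\varphi):=\int_0^T\!dt\,\mc A(\varphi_t,\dot\varphi_t)\;.
\end{equation*}
On loops of duration $T$ we have $A=I-\lambda Z+\Lambda T$. By \eqref{G}
there is $R_1\ge R_0$, depending only on $\ell$, such that
\begin{equation}
  \label{out}
  \mc A(x,v)\ge|v|\qquad\text{for }|x|\ge R_1,\ v\in\bb R^n\;.
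\end{equation}
Let $C_1>0$, depending only on $\ell$, be an upper bound for $A$ on the
segments in $B_{R_1}$ run in unit time. We take $R:=R_1+2C_1$.

\smallskip
\noindent\emph{Step 1.} Proof of (i).

Since $s(q')\ge\lambda q'-\Lambda$ for all $q'$, we have $A\ge0$ on all
loops. Let $u_0(y)$ be the infimum of $A$ over the paths of any duration
from $0$ to $y$. Using the segments from $0$ to $y$ and from $y$ to $0$
we find $|u_0|\le C_1$ on $B_{R_1}$. By splitting a path at its last
visit to $B_{R_1}$ and using \eqref{out}, we get
$u_0(y)\ge|y|-R_1-C_1$ outside $B_{R_1}$. Moreover
\begin{equation*}
  u_0(y+tv)-u_0(y)\le\int_0^t\!dr\,\mc A(y+rv,v)\;.
\end{equation*}
Hence $u_0$ is locally Lipschitz and, at points of differentiability,
$\nabla u_0(y)\cdot v\le\mc A(y,v)$ for all $v$.

The function $u:=\min\{u_0,C_1\}$ satisfies $|u|\le C_1$. It equals
$u_0$ on $B_{R_1}$ and $C_1$ outside $B_R$. Outside $B_{R_1}$ its
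gradient is a.e.\ either $\nabla u_0$ or $0$. In view of \eqref{out}, we
thus have $\nabla u(y)\cdot v\le\mc A(y,v)$ for a.e.\ $y$ and all $v$.
Optimizing over $v$ gives \eqref{sub}.

\smallskip
\noindent\emph{Step 2.} $s_R(q)=s(q)$ for $|q|\le Q$.

Take now $\lambda\in\partial s_R(q)$ and $\Lambda=\lambda q-s_R(q)$, so
that $A\ge0$ on the loops in $B_R$. We claim that $A\ge0$ on every loop.
If the loop avoids $B_{R_1}$ this follows from \eqref{out}. Otherwise,
consider those excursions from $B_{R_1}$ which leave $B_R$. There are
finitely many of them, and by \eqref{out} each contributes at least
$C_1$ to $A$. Replacing them by segments gives a loop in $B_R$ without
increasing $A$, which proves the claim. For loops of duration $T$ and
work $qT$ the claim reads $I\ge Ts_R(q)$.

\smallskip
\noindent\emph{Step 3.} Proof of (ii).

For $T\ge1$ let $E_T:=S_R(T,q)+qT/2$. By \eqref{IE} this is the infimum
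of $E$ over the loops in $B_R$ of duration $T$ and work $qT$, and
$E_T\le CT$ by Lemma~\ref{t:conn}. The infimum is attained because,
along weakly convergent sequences in $H^1$, $Z$ is continuous and $E$ is
lower semicontinuous. Changes of time preserve the constraints. The
corresponding first variation shows that, for a minimizer,
$\|\dot\varphi\|^2-\|c(\varphi)\|^2$ is a.e.\ constant. The constant is
at most $2E_T/T$, whence $|\dot\varphi|\le C$.

Extend by periodicity a minimizer for $E_{2T}$. Its work on $[t,t+T]$ is
continuous in $t$, and the values at $t=0$ and $t=T$ add up to $2qT$.
For some $t$ the loop therefore splits into two arcs of duration $T$ and
work $qT$. One of them has $E\le E_{2T}/2$. Close it by a path of unit
duration and zero work, given by Lemma~\ref{t:conn}, and rescale time
linearly to get duration $T$. We obtain
\begin{equation*}
  E_T\le\Big(1+\frac1T\Big)\Big(\frac12E_{2T}+C\Big)
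  \le\frac12E_{2T}+C'\;.
\end{equation*}
By iteration $E_T\le2^{-k}E_{2^kT}+2C'$. Letting $k\to\infty$,
Lemma~\ref{t:conv} and Step~2 give $S_R(T,q)\le Ts(q)+2C'$.
\end{proof}

\section{Upper bound}
\label{s:ub}

In this and in the next section $Z_t$ stands for either $tW_t$ or
$t\widetilde W_t$. Set $dm:=e^{-V/\epsilon}dx$ and
$h:=\varrho_\epsilon e^{V/\epsilon}$, so that $d\mu_\epsilon=h\,dm$ and
\begin{equation}
  \label{Wt}
  t\widetilde W_t=2\int_0^t\!\langle b_\epsilon(X_r),\circ dX_r\rangle
  -\epsilon\log\frac{h(X_t)}{h(X_0)}\;.
\end{equation}
By \eqref{G} we have $|\nabla V|\ge1$ outside a ball. Following the
steepest descent of $V$ from $x$, and recalling that $V$ is bounded from
below, we get $V(x)\ge|x|-C$. Hence $m(\bb R^n)\le e^{C/\epsilon}$.

\begin{proposition}
\label{t:mgf}
Let $K,Q,\nu$ be as in Theorem~\ref{t:mr}. There is $C$ such that for
$|q|\le Q$, $\lambda\in\partial s(q)$, $\epsilon\le\epsilon_0$, and
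$T\ge1$
\begin{equation*}
  \mc E^\epsilon_\nu\big(e^{\lambda Z_T/\epsilon}\big)\le
  \exp\Big\{\frac T\epsilon\big[\lambda q-s(q)\big]
  +C\Big(T+\frac1\epsilon\Big)\Big\}\;.
\end{equation*}
\end{proposition}

We first deduce the upper bound from this estimate.

\begin{proof}[Proof of Theorem~\ref{t:mr}, upper bound]
Let $q^*$ minimize $s$ on the closure of $J$. Since $J$ meets $[-Q,Q]$
and $s$ is superlinear, $|q^*|$ is bounded in terms of $Q$. By convexity
there is $\lambda\in\partial s(q^*)$ such that $\lambda(q-q^*)\ge0$ for
all $q\in J$. Hence
$\mc P^\epsilon_\nu(Z_T/T\in J)\le e^{-\lambda q^*T/\epsilon}\,
\mc E^\epsilon_\nu(e^{\lambda Z_T/\epsilon})$, and it remains to apply
Proposition~\ref{t:mgf}.
\end{proof}

The proof of the proposition rests on two inequalities of Hardy type for
the form
\begin{equation*}
  \mc D(f):=\int\!dm\,\|\epsilon\na f-b_\epsilon f\|^2\;.
\end{equation*}

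\begin{lemma}
\label{t:hardy}
For each $R>0$ there is $C$ such that every $f\in H^1(\bb R^n)$ with
compact support satisfies
\begin{align}
  \label{h1}
  \mc D(f)&\ge\int\!dm\,Gf^2\;,\\
  \label{h2}
  \mc D(f)&\ge\int\!dm\,
  \big(\id_{B_R}\|c\|^2+\id_{B_R^c}\,G-C\epsilon\big)f^2\;.
\end{align}
\end{lemma}

\begin{proof}
Let $Y$ be a $C^1$ vector field. Expanding
$\|\epsilon\na f-b_\epsilon f-Yf\|^2\ge0$ and integrating by parts, we
get $\mc D(f)\ge\int\!dm\,\Gamma(Y)f^2$, where
\begin{equation*}
\begin{split}
  \Gamma(Y)&:=-2\langle c_\epsilon,Y\rangle-\|Y\|^2-\epsilon\nabla\cdot Y\\
  &\phantom{:}=\|c\|^2-\|c+Y\|^2
  +\epsilon\big[\langle\nabla\cdot a,Y\rangle-\nabla\cdot Y\big]\;.
\end{split}
\end{equation*}
For $Y_0:=\frac12\na U$, the function $\Gamma(Y_0)$ is the left hand
side of \eqref{lyap}. This proves \eqref{h1}. Next let $\chi$ be smooth
with compact support, $0\le\chi\le1$, and $\chi=1$ on $B_R$. Set
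$Y:=Y_0-\chi(c+Y_0)$. Then $c+Y=(1-\chi)(c+Y_0)$, and $Y-Y_0$ has
compact support. Hence $\Gamma(Y)\ge\|c\|^2-C\epsilon$ on $B_R$ and
$\Gamma(Y)\ge\Gamma(Y_0)-C\epsilon$ everywhere, which proves \eqref{h2}.
\end{proof}

The next lemma controls all the powers of $h$, positive and negative. It
takes care of both the stationary initial condition and the boundary
term in \eqref{Wt}.

\begin{lemma}
\label{t:h}
For each $R,\ell\ge1$ there is $C$ such that, for $\epsilon\le\epsilon_0$
and $|r|\le\ell$,
\begin{equation*}
  \sup_{B_R}\epsilon\big(|\log h|+|\nabla\log h|\big)\le C\;,\qquad
  \int\!dm\,h^{2r}\le e^{C/\epsilon}\;,\qquad
  \mu_\epsilon(B_C)\ge\frac1C\;.
\end{equation*}
\end{lemma}

\begin{proof}
The density solves
$\nabla\cdot(\frac\epsilon2a\nabla\varrho_\epsilon-c_\epsilon\varrho_\epsilon)=0$.
For $x$ in a fixed ball, $y\mapsto\varrho_\epsilon(x+\epsilon y)$ is
thus a positive solution in $B_1$ of a uniformly elliptic equation in
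divergence form whose coefficients are bounded in $C^1$. The Harnack
inequality and the interior gradient estimate
\cite[Thms.~8.20 and 8.32]{GT} give
$\epsilon|\nabla\varrho_\epsilon(x)|\le C\varrho_\epsilon(x)$. So
$\epsilon|\nabla\log h|$ is bounded on each ball, uniformly in
$\epsilon$.

We claim that there are $R',C$, depending only on $\ell$, such that
\begin{equation}
  \label{loc}
  \int\!dm\,h^{2r}\le C\int_{B_{R'}}\!dm\,h^{2r}\;,\qquad|r|\le\ell\;.
\end{equation}
For $r=1/2$ this says $1/C\le\mu_\epsilon(B_{R'})\le1$. Then
$\epsilon|\log h|\le C$ at some point of $B_{R'}$ and, by the gradient
bound, on every fixed ball. Inserting this in \eqref{loc} concludes the
proof of the lemma.

To prove \eqref{loc}, let $\chi_j\uparrow1$ be smooth nonnegative cutoff
functions with $|\nabla\chi_j|\le1/j$. Since
$G\ge3\|b_\epsilon\|^2-C$ and $m$ is finite, \eqref{h1} with $f=\chi_j$
shows that $b_\epsilon\in L^2(m)$. The invariance of $\mu_\epsilon$
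means that
\begin{equation*}
  \int\!dm\,\langle\epsilon\na h-2b_\epsilon h,\na\phi\rangle=0
\end{equation*}
for all Lipschitz $\phi$ with compact support. Fix $k>1$. Choosing
$\phi=\chi_j^2(k-h)^+$, using Young's inequality, and letting
$j\to\infty$, we find $\int_{\{h<k\}}dm\,\|\na h\|^2<\infty$.

Let now $h_k:=\min\{\max\{h,1/k\},k\}$ and $f:=h_k^r$. Choose
$\phi=\chi_j\int_{h_k}^k dt\,t^{2r-2}$. The last integral is bounded and
vanishes on $\{h\ge k\}$, so the term containing $\nabla\chi_j$ tends to
zero as $j\to\infty$. After multiplication by $r^2$ we are left with
\begin{equation*}
  \epsilon\int\!dm\,\|\na f\|^2
  =2r\int\!dm\,f\,\langle b_\epsilon,\na f\rangle\;,
\end{equation*}
both sides being finite. By the Cauchy-Schwarz inequality,
$\mc D(f)\le(1+2\ell)^2\int\!dm\,\|b_\epsilon\|^2f^2$. Since
$\mc D(\chi_jf)\to\mc D(f)$, Fatou's lemma extends \eqref{h1} to $f$. By
\eqref{G} there are $R',C$ such that
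$G-(1+2\ell)^2\|b_\epsilon\|^2\ge1-C\id_{B_{R'}}$. Therefore
$\int\!dm\,f^2\le C\int_{B_{R'}}dm\,f^2$, and \eqref{loc} follows as
$k\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{t:mgf}]
Let $\Lambda$ and $u$ be as in Proposition~\ref{t:act}; note that
$|\lambda|,|\Lambda|\le C$. Set $p:=2\lambda b$ and $g:=1$ in the case
of $W$, and $p:=2\lambda b_\epsilon$ and $g:=h^{-\lambda}$ in the case of
$\widetilde W$. By \eqref{W} and \eqref{Wt},
\begin{equation}
  \label{fk}
  \mc E^\epsilon_x\big(e^{\lambda Z_T/\epsilon}\big)=\frac1{g(x)}\,
  \mc E^\epsilon_x\Big(g(X_T)
  \exp\Big\{\frac1\epsilon\int_0^T\!\langle p(X_t),\circ dX_t\rangle\Big\}\Big)\;.
\end{equation}
Let $D$ be an open ball containing $K+B_1$, and let
$g_0\in C_c^\infty(D)$ with $0\le g_0\le g$. Denote by $w_T(x)$ the last
expectation with $g$ replaced by $g_0$ and the process killed on leaving
$D$. By the Feynman-Kac formula, $w$ is the strong solution to
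$\partial_tw=L_pw$ in $D$, with zero boundary values and $w_0=g_0$,
where
\begin{equation*}
  L_pw:=Lw+p\cdot\nabla w+\frac1\epsilon\Big[\frac12\|p\|^2
  +\langle c_\epsilon,p\rangle+\frac\epsilon2\nabla\cdot p\Big]w\;.
\end{equation*}
We extend $w$ by zero outside $D$. For $w'\in H^1_0(D)$, an integration
by parts gives
\begin{equation*}
  2\epsilon\int\!dm\,w'L_pw=\int\!dm\,\big\langle
  (p+2b_\epsilon)w'-\epsilon\na w'\,,\;pw+\epsilon\na w\big\rangle\;.
\end{equation*}
Set $f_t:=e^{-u/\epsilon}w_t$ and choose $w'=e^{-u/\epsilon}f_t$. We get
\begin{equation}
  \label{energy}
  \epsilon\frac d{dt}\int\!dm\,f_t^2=
  \int\!dm\,\|p+b_\epsilon+\na u\|^2f_t^2-\mc D(f_t)\;.
\end{equation}
Neither the derivatives of $b$ nor the second derivatives of $u$ appear
in this identity.

We have $|p+b_\epsilon-(1+2\lambda)b|\le C\epsilon$ on $\bb R^n$. By
\eqref{G} we can fix $R$, depending only on $Q$, such that outside $B_R$
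the function $u$ is constant and $\|p+b_\epsilon\|^2\le G+2\Lambda$. In
$B_R$, \eqref{sub} gives
$\|p+b_\epsilon+\na u\|^2\le\|c\|^2+2\Lambda+C\epsilon$. By \eqref{h2},
the right hand side of \eqref{energy} is then at most
$(2\Lambda+C\epsilon)\int\!dm\,f_t^2$. Recall that $|u|\le C$ and that
$\|g\|_{L^2(m)}\le e^{C/\epsilon}$ by Lemma~\ref{t:h}. Hence
\begin{equation}
  \label{L2}
  \|w_t\|_{L^2(m)}\le
  \exp\Big\{\frac{\Lambda t}\epsilon+C\Big(t+\frac1\epsilon\Big)\Big\}\;.
\end{equation}

In the stationary case, the Cauchy-Schwarz inequality and
Lemma~\ref{t:h} give
$\int\!d\mu_\epsilon\,w_T/g\le e^{C/\epsilon}\|w_T\|_{L^2(m)}$. For
$x\in K$, consider $(t,y)\mapsto w_{T+\epsilon t}(x+\epsilon y)$ on
$(-1,0]\times B_1$. It solves a uniformly parabolic equation in
divergence form with coefficients bounded by $C$. By the local
boundedness theorem \cite{AS}, its value at $(0,0)$ is at most $C$ times
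its $L^2$ norm on this cylinder. Together with Lemma~\ref{t:h}, this
yields
\begin{equation*}
  \frac{w_T(x)}{g(x)}\le e^{C/\epsilon}
  \sup_{T-\epsilon\le t\le T}\|w_t\|_{L^2(m)}\;.
\end{equation*}
None of the constants depends on $D$ or $g_0$. Let $D\uparrow\bb R^n$
and $g_0\to g$ pointwise. The statement follows from \eqref{fk},
\eqref{L2}, and Fatou's lemma.
\end{proof}

\section{Lower bound}
\label{s:lb}

We divide $[0,T]$ into blocks of length at most $2\epsilon^{-\theta}$
and show that only a factor $e^{-C/\epsilon}$ is lost on each of them.

\begin{proposition}
\label{t:block}
For each $R,Q>0$ there is $C$ such that
\begin{equation*}
  \mc P^\epsilon_y\big(|Z_\tau-z|\le\delta,\ X_\tau\in B_1\big)
  \ge\delta^{10}\exp\Big\{-\frac{\tau s(q)+C}\epsilon\Big\}
\end{equation*}
whenever $\epsilon\le1/C$, $1\le\tau\le2\epsilon^{-\theta}$, $y\in B_R$,
$|q|\le Q$, $|z-q\tau|\le1$, and $\delta\in(0,1]$.
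\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:mr}, lower bound]
Since $\mu_\epsilon(B_C)\ge1/C$, it suffices to consider $\nu=\delta_x$
with $x$ in a fixed ball. Let $q^*$ minimize $s$ on the closure of $J$,
and let $\delta:=\frac13\min\{|J|,1\}$. The closure of $J$ contains an
interval of length $3\delta/T$ which contains $q^*$. Its midpoint $q$
satisfies $[q-\delta/T,q+\delta/T]\subset J$. Moreover $|q|\le C$ and,
as $s$ is locally Lipschitz, $s(q)\le\inf_Js+C/T$.

Let $k:=\max\{1,\lfloor\epsilon^\theta T\rfloor\}$ and $\tau:=T/k$, so
that $1\le\tau\le2\epsilon^{-\theta}$. Consider the event on which
$X_{j\tau}\in B_1$ and $|Z_{j\tau}-qj\tau|\le1$ for $1\le j<k$, and
$|Z_T-qT|\le\delta$. The functional $Z_t$ is additive. The Markov
property and Proposition~\ref{t:block}, applied $k$ times, give
\begin{equation*}
  \mc P^\epsilon_x(Z_T/T\in J)\ge
  \delta^{10}\exp\Big\{-\frac{Ts(q)+Ck}\epsilon\Big\}\;.
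\end{equation*}
Since $k\le1+\epsilon^\theta T$, this is the lower bound in
\eqref{main}.
\end{proof}

It remains to prove Proposition~\ref{t:block}. By \eqref{W} and
\eqref{Wt},
\begin{equation*}
  Z_\tau=\int_0^\tau\omega_\epsilon(X_t)\circ dX_t+\psi(X_\tau)-\psi(X_0)\;,
  \qquad\omega_\epsilon:=\omega+\epsilon\omega'\;,\quad\omega:=2a^{-1}b\;,
\end{equation*}
where $(\omega',\psi)$ is $(0,0)$ for $W$ and
$(-a^{-1}\nabla\cdot a,-\epsilon\log h)$ for $\widetilde W$. The field
$\omega'$ is of class $C^1$. By Lemma~\ref{t:h}, $\psi$ is bounded and
Lipschitz on each ball, uniformly in $\epsilon$.

We shall use controlled processes of the form
\begin{equation*}
  dY_t=v_t\,dt+dM_t\;,\qquad
  dM_t=\sqrt\epsilon\,\sigma(Y_t)\,d\beta_t\;,\qquad Y_0=y\;,\quad M_0=0\;,
\end{equation*}
with $v_t$ a locally bounded function of $(t,Y_t)$. For such a process
\begin{equation}
\label{ZY}
\begin{split}
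  Z_\tau(Y)={}&\int_0^\tau\!dt\,\omega_\epsilon(Y_t)\cdot v_t
  +\int_0^\tau\omega_\epsilon(Y_t)\cdot dM_t\\
  &+\frac\epsilon2\int_0^\tau\!dt\,\tr(aD\omega_\epsilon)(Y_t)
  +\psi(Y_\tau)-\psi(y)\;.
\end{split}
\end{equation}
If $\mc B$ is a measurable set of trajectories on $[0,\tau]$ which stay
in a fixed ball, Girsanov's theorem gives
\begin{equation}
\label{gir}
\begin{split}
  &\mc P^\epsilon_y(\mc B)=\bb E\big(\id_{\mc B}(Y)\,e^{-\Xi/\epsilon}\big)\;,\\
  &\Xi:=\frac12\int_0^\tau\!dt\,\|v_t-c(Y_t)\|^2
  +\int_0^\tau\langle v_t-c(Y_t),dM_t\rangle\;.
\end{split}
\end{equation}

The first lemma makes the process follow a given path, with a bounded
error in both the action and the work. The second one removes the error
in the work.

\begin{lemma}
\label{t:tube}
For each $R,\ell>0$ there is $C$ such that the following holds. If
$\epsilon\le\epsilon_0$ and $\varphi$ is a path in $B_R$ of duration
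$\tau\le2\epsilon^{-\theta}$ with $|\dot\varphi|\le\ell$, then
\begin{equation*}
  \mc P^\epsilon_{\varphi_0}\big(|Z_\tau-Z(\varphi)|\le C,\ X_\tau\in B_C\big)
  \ge\exp\Big\{-\frac{I(\varphi)+C}\epsilon\Big\}\;.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\kappa:=\epsilon^{\theta-1}\ge1$ and choose
$v_t=\dot\varphi_t-\kappa\eta_t$, where $\eta:=Y-\varphi$. Then
\begin{equation*}
  \eta_t=\int_0^te^{-\kappa(t-r)}dM_r
  =M_t-\int_0^t\!dr\,\kappa e^{-\kappa(t-r)}M_r\;.
\end{equation*}
Note that $\epsilon\tau\le2$. The second expression and Doob's
inequality give $\bb E\sup_{t\le\tau}|\eta_t|^2\le C$. There is thus
$R'\ge R$, independent of $\epsilon$ and $\varphi$, such that the event
$\Omega'$ on which $Y$ stays in $B_{R'}$ up to time $\tau$ has
probability at least $3/4$. The first expression gives
$\bb E|\eta_t|^2\le C\epsilon/\kappa=C\epsilon^{2-\theta}$. By the
definition of $\theta$ we have $(2-\theta)(1+\alpha)/2=\theta$, so that
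\begin{equation}
  \label{rem}
  \bb E\int_0^\tau\!dt\,\big(|\eta_t|^{1+\alpha}+\kappa^2|\eta_t|^2\big)
  \le C\epsilon^\theta\tau\le C\;.
\end{equation}
Moreover, for a bounded deterministic function $g$,
\begin{equation}
  \label{lin}
  \bb E\Big(\int_0^\tau\!dt\,g_t\cdot\kappa\eta_t\Big)^2
  =\bb E\Big(\int_0^\tau\Big[\int_r^\tau\!dt\,\kappa e^{-\kappa(t-r)}g_t\Big]
  \cdot dM_r\Big)^2\le C\sup|g|^2\;.
\end{equation}

Let $\mc L(x,v)$ be either $\frac12\|v-c(x)\|^2$ or $\omega(x)\cdot v$.
It is a polynomial of degree at most two in $v$, with coefficients
locally of class $C^{1,\alpha}$ in $x$. Since $\kappa\ge1$, on $\Omega'$
Taylor's formula gives
\begin{equation*}
  \big|\mc L(Y_t,v_t)-\mc L(\varphi_t,\dot\varphi_t)-g_t\cdot\kappa\eta_t\big|
  \le C\big(|\eta_t|^{1+\alpha}+\kappa^2|\eta_t|^2\big)\;,
\end{equation*}
where
$g_t:=(\kappa^{-1}\partial_x\mc L-\partial_v\mc L)(\varphi_t,\dot\varphi_t)$
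is deterministic and bounded by $C$. As $\bb E|v_t|^2\le C$, the
stochastic integrals in \eqref{ZY} and \eqref{gir}, stopped when $Y$
leaves $B_{R'}$, have second moment at most $C\epsilon\tau\le C$. For
the same reason the terms of \eqref{ZY} with a factor $\epsilon$ are
bounded in $L^1(\Omega')$. The terms with $\psi$ are bounded on
$\Omega'$. Using \eqref{rem} and \eqref{lin} we conclude that
\begin{equation*}
  \bb E\Big(\id_{\Omega'}\big[|\Xi-I(\varphi)|
  +|Z_\tau(Y)-Z(\varphi)|\big]\Big)\le C\;.
\end{equation*}
By Markov's inequality, with probability at least $1/2$ the event
$\Omega'$ occurs and the square bracket is at most $4C$. The lemma now
follows from \eqref{gir}.
\end{proof}

\begin{lemma}
\label{t:steer}
For each $R,\ell>0$ there is $C$ such that
\begin{equation*}
  \mc P^\epsilon_y\big(|Z_\tau-z|\le\delta,\ X_\tau\in B_1\big)
  \ge\delta^{10}e^{-C/\epsilon}
\end{equation*}
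whenever $\epsilon\le1/C$, $\tau\in[1,3]$, $y\in B_R$, $|z|\le\ell$, and
$\delta\in(0,1]$.
\end{lemma}

\begin{proof}
We interpolate between a control which gives too little work and one
which gives too much, and use the intermediate value theorem for each
realization of the noise.

Assume $R\ge R_0$. Only trajectories in $B_{R+1}$ will be counted. We
may thus multiply $c$, $\omega$, $\omega'$, $\psi$ by a smooth cutoff
equal to one on $B_{R+2}$, which makes them bounded and Lipschitz on
$\bb R^n$. By Lemma~\ref{t:conn} there are paths $\varphi^0,\varphi^1$
in $B_R$ from $y$ to $0$, of duration $\tau$ and speed at most $C$, such
that
\begin{equation*}
  Z(\varphi^0)+\psi(0)-\psi(y)=z-1\;,\qquad
  Z(\varphi^1)+\psi(0)-\psi(y)=z+1\;.
\end{equation*}
For $r\in[0,1]$ let $\varphi^r:=(1-r)\varphi^0+r\varphi^1$. Let
$Y^r=\varphi^r+M^r$ be the controlled process with $v=\dot\varphi^r$,
driven by the same $\beta$ for all $r$. Set $F(r):=Z_\tau(Y^r)$, as
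given by \eqref{ZY}. Since $\sigma$ is bounded and Lipschitz, the
Burkholder and Gronwall inequalities yield
\begin{equation}
  \label{Mr}
  \bb E\sup_{t\le\tau}|M^r_t|^4\le C\epsilon^2\;,\qquad
  \bb E\sup_{t\le\tau}|M^r_t-M^{r'}_t|^4\le C\epsilon^2|r-r'|^4\;.
\end{equation}
In particular,
\begin{equation}
  \label{ends}
  \bb E|F(0)-(z-1)|+\bb E|F(1)-(z+1)|\le C\sqrt\epsilon\;.
\end{equation}

\smallskip
\noindent\emph{Step 1.} $\bb E|F(r)-F(r')|^4\le C|r-r'|^2$.

By \eqref{Mr}, all the terms in \eqref{ZY}, except the one with the
trace, have increments of $L^4$ norm at most $C|r-r'|$. The function
$g:=\frac12\tr(aD\omega_\epsilon)$ is only known to be bounded and
continuous. Set
\begin{equation*}
  A_t:=\epsilon\int_0^t\!dt'\,\big[g(Y^r_{t'})-g(Y^{r'}_{t'})\big]\;.
\end{equation*}
Let $P^r_{t,t'}$, $t<t'$, be the transition operators of $Y^r$. The
Bismut-Elworthy-Li formula \cite{EL} shows that $P^r_{t,t'}g$ is
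Lipschitz with constant $C\sup|g|/\sqrt{\epsilon(t'-t)}$. Girsanov's
theorem and Pinsker's inequality give
$|P^r_{t,t'}g-P^{r'}_{t,t'}g|\le C|r-r'|/\sqrt\epsilon$. Hence, for
$t'<t$,
\begin{equation*}
  \big|\bb E(A_t-A_{t'}\,|\,\mc F_{t'})\big|
  \le C\big(|Y^r_{t'}-Y^{r'}_{t'}|+|r-r'|\big)\;,
\end{equation*}
and the right hand side has $L^2$ norm at most $C|r-r'|$. Now
$|\dot A|\le C$ and
$A_t^4=12\int_0^t\!dt'\,A_{t'}^2\,\dot A_{t'}\,(A_t-A_{t'})$.
Conditioning on $\mc F_{t'}$ and using the Cauchy-Schwarz inequality we
get
\begin{equation*}
  \sup_{t\le\tau}\bb EA_t^4\le
  C|r-r'|\Big(\sup_{t\le\tau}\bb EA_t^4\Big)^{1/2}\;,
\end{equation*}
which completes the step.

\smallskip
\noindent\emph{Step 2.} Conclusion.

Apply Kolmogorov's criterion \cite[Thm.~I.2.1]{RY} to $F$ and to the
$C([0,\tau];\bb R^n)$-valued process $r\mapsto M^r$. For their
continuous versions, the H\"older seminorm of exponent $1/5$ of $F$ has
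fourth moment at most $C$, and
$\bb E\sup_{r,t}|M^r_t|^4\le C\epsilon^2$. In view of \eqref{ends},
there is a constant $H\ge1$ such that, for $\epsilon\le1/C$, the event
\begin{equation*}
  \Big\{F(0)<z<F(1)\,,\quad\sup_{r,t}|M^r_t|\le1\,,\quad
  \sup_{r\ne r'}\frac{|F(r)-F(r')|}{|r-r'|^{1/5}}\le H\Big\}
\end{equation*}
has probability at least $1/2$. On this event $F$ takes the value $z$,
so the set of $r\in[0,1]$ for which $|F(r)-z|\le\delta$ has measure at
least $(\delta/H)^5$.

Let $\mc B$ be the set of trajectories which stay in $B_{R+1}$, end in
$B_1$, and satisfy $|Z_\tau-z|\le\delta$. By Fubini's theorem there is a
deterministic $r$ such that $\bb P(Y^r\in\mc B)\ge\frac12(\delta/H)^5$.
Since $\dot\varphi^r-c$ is bounded,
$\bb E\,e^{\Xi/\epsilon}\le e^{C/\epsilon}$. By \eqref{gir} and the
Cauchy-Schwarz inequality,
$\bb P(Y^r\in\mc B)^2\le e^{C/\epsilon}\,\mc P^\epsilon_y(\mc B)$, and
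the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{t:block}]
If $\tau\le3$, apply Lemma~\ref{t:steer} and recall that $s\ge0$. If
$\tau>3$, take the loop of duration $\tau-2$ given by
Proposition~\ref{t:act}~(ii). Let $\varphi$ be the path of duration
$\tau-1$ which goes from $y$ to the initial point of the loop along a
segment in unit time, and then follows the loop. Its position and speed
are bounded by $C$, $I(\varphi)\le\tau s(q)+C$, and
$|Z(\varphi)-z|\le C$. By Lemma~\ref{t:tube},
\begin{equation*}
  \mc P^\epsilon_y\big(|Z_{\tau-1}-z|\le C,\ X_{\tau-1}\in B_C\big)
  \ge\exp\Big\{-\frac{\tau s(q)+C}\epsilon\Big\}\;.
\end{equation*}
We conclude by the Markov property, applying Lemma~\ref{t:steer} on the
last unit of time.
\end{proof}

\section{Examples attaining the error bounds}
\label{s:ex}

As in \cite[\S~6]{BD}, we use rotation invariant models in the plane.
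Let $a$ be the identity, $V$ smooth and radial, and
$b(x)=\zeta(|x|)\,x^\perp/|x|$, where $x^\perp:=(-x_2,x_1)$ and
$\zeta:\bb R_+\to[0,1]$ vanishes near $0$. The process $|X|$ solves an
autonomous equation which does not involve $b$ and is driven by the
radial component of the noise. The tangential component is an
independent Brownian motion. Since $\nabla\cdot b=0$ and
$b\cdot c=|b|^2$, conditionally on $|X|$ the variable $TW_T$ is Gaussian
with mean $2A_T$ and variance $4\epsilon A_T$, where
$A_T:=\int_0^T\!dt\,|b(X_t)|^2$.

Set $Y:=x+\sqrt\epsilon\beta$ and remove the drift $-\frac12\nabla V$ by
Girsanov's theorem. For an event $\mc B$ depending only on the modulus
of the trajectory on $[0,T]$ we get
\begin{equation}
\label{rad}
\begin{split}
  &\mc E^\epsilon_x\big(\id_{\mc B}\,e^{\lambda TW_T/\epsilon}\big)
  =\bb E\Big(\id_{\mc B}(Y)\exp\Big\{\frac{V(x)-V(Y_T)}{2\epsilon}
  +\frac1\epsilon\int_0^T\!dt\,\Phi_\lambda(Y_t)\Big\}\Big)\;,\\
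  &\Phi_\lambda:=2\lambda(1+\lambda)|b|^2-\tfrac18|\nabla V|^2
  +\tfrac\epsilon4\Delta V\;.
\end{split}
\end{equation}
In the first two examples $V(x)=|x|^2$ for large $|x|$, so that all the
hypotheses of \cite{BD} are met. We denote by $\kappa_1,\kappa_2,\dots$
positive constants independent of $\epsilon$ and $T$.

\begin{proof}[Proof of Theorem~\ref{t:opt}, item \emph{(i)}]
Let $V\ge0$ vanish on $B_2$. Let $\zeta$ be supported in $[1/2,3/2]$,
equal to $1-|r-1|^{1+\alpha}$ near $r=1$, and smooth and less than $1$
for $r\ne1$. Take $x=0$ and $J=[4,\infty)$. The unit circle, run at
speed $2$, shows that $\inf_Js\le s(4)\le1/2$.

Set $d(y):=\min\{1,||y|-1|\}$. For small $\epsilon$ we have
$\Phi_{1/2}\le\frac32-\kappa_1d^{1+\alpha}$. By Chebyshev's inequality
and \eqref{rad} with $\lambda=1/2$,
\begin{equation*}
  \Err^\epsilon_{0,T}(J)\le\frac\epsilon T\log\Psi\;,\qquad
  \Psi:=\bb E\exp\Big\{-\frac{\kappa_1}\epsilon
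  \int_0^T\!dt\,d(Y_t)^{1+\alpha}\Big\}\;.
\end{equation*}
The process $Y$ stays in $B_{1/2}$ up to time $1$, except with
probability exponentially small in $1/\epsilon$. Hence
$\Psi\le e^{-\kappa_2/\epsilon}$ for small $\epsilon$.

Next let $\rho:=\epsilon^{2/(3+\alpha)}$ and
$\tau:=\rho^2/\epsilon=\epsilon^{1-\theta}\le1$. Every point lies within
distance $4\rho$ of a point where $d\ge2\rho$. By Brownian scaling, from
any starting point we have $d(Y_t)\ge\rho$ for all $t\in[\tau/2,\tau]$
with probability at least $\kappa_3$. Since
$\tau\rho^{1+\alpha}=\epsilon$, the Markov property gives
$\Psi\le\exp\{-\kappa_4\lfloor T/\tau\rfloor\}
\le\exp\{-\kappa_4T\epsilon^{\theta-1}/2\}$. The geometric mean of the
two bounds on $\Psi$ proves the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:opt}, item \emph{(ii)}]
Let $V(y)=2|y|$ for $1/2\le|y|\le5$. Let $\zeta$ be smooth, supported in
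$[1/2,5]$, and equal to $1$ on $[1,4]$. Take $x=(3,0)$ and
$J=[4,\infty)$. For every loop of duration $T$,
\begin{equation*}
  E-Z\ge\int_0^T\!dt\,\big(\tfrac18|\nabla V|^2-\tfrac32|b|^2\big)\ge-T\;.
\end{equation*}
By \eqref{IE} we get $s(q)\ge q/2-1$, so that $\inf_Js\ge1$.

Let $\mc B$ be the event that the modulus stays in $[1,4]$ and is at
most $2$ at time $T$. On $\mc B$ we have $A_T=T$. By the Gaussian tail
estimate, the conditional probability of $\{W_T\ge4\}$ is then at least
$\kappa_1\sqrt{\epsilon/T}\,e^{-T/(2\epsilon)}$. On the annulus
$\Phi_0\ge-\frac12+\frac\epsilon8$. Hence \eqref{rad} with $\lambda=0$
gives
\begin{equation*}
  \mc P^\epsilon_x(\mc B)\ge
  \exp\Big\{\frac1\epsilon-\frac T{2\epsilon}+\frac T8\Big\}\,
  \bb P(Y\in\mc B)\;.
\end{equation*}
We have $Y\in\mc B$ if $Y$ stays within distance $1/2$ of the uniform
motion from $(3,0)$ to $(3/2,0)$. By the Cameron-Martin formula,
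Jensen's inequality, and the small ball estimate for Brownian motion,
this has probability at least $\exp\{-9/(8\epsilon T)-C(1+\epsilon T)\}$.
For $T\ge2$ we conclude that
\begin{equation*}
  \frac T\epsilon\Err^\epsilon_{x,T}(J)\ge
  \frac7{16\,\epsilon}+\frac T8-C(1+\epsilon T)-\frac12\log\frac T\epsilon\;.
\end{equation*}
For small $\epsilon$ the right hand side is at least
$(T+\epsilon^{-1})/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:opt}, item \emph{(iii)}]
Fix $\lambda\ge1$ with $\lambda^2>2\ell$. Let $V$ be minimal at the
origin and equal to $2\lambda|y|$ for $|y|\ge1$. Let $\zeta$ be smooth
and nondecreasing with bounded derivative, equal to $0$ on $[0,1]$, and
with limit $1$ at infinity. For $U=V/2$, the ratio in (\textbf{H3})
tends to $\lambda^2/2>\ell$. Take $x=0$, $q:=2+4\lambda$, and
$J=[q,\infty)$. The circles of radius $r\to\infty$, run at speed
$q/(2\zeta(r))$, show that $s(q)\le\frac52\lambda^2$.

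The drift is bounded uniformly in $\zeta$. There is thus $k$,
independent of $\zeta$, such that for small $\epsilon$ and $T\ge1$ the
process leaves $B_{kT}$ before time $T$ with probability at most
$\exp\{-(\frac52\lambda^2+1)T/\epsilon\}$. For large $T$, on $B_{kT}$ we
have
$\Phi_\lambda\le2\lambda(1+\lambda)\zeta(kT)^2-\frac12\lambda^2+C\epsilon$.
Moreover
$\lambda q-2\lambda(1+\lambda)+\frac12\lambda^2=\frac52\lambda^2$.
Chebyshev's inequality and \eqref{rad}, on the event of staying in
$B_{kT}$, now give
\begin{equation*}
  \varlimsup_{\epsilon\to0}\frac\epsilon T\log\mc P^\epsilon_0(W_T\ge q)
  \le-\frac52\lambda^2-\big[1-\zeta(kT)^2\big]\;.
\end{equation*}
It is enough to choose $\zeta$ so that $1-\zeta(kT)^2\ge f(T)$ for large
$T$.
\end{proof}

\end{document}
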